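\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tE}{\mathrm{E}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pl}{{+}}
\newcommand{\mi}{{-}}

\title{Elliptic fixed points of Moser's quadratic, symplectic map\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"acker and Meiss found that Moser's four-dimensional quadratic symplectic map
has a bifurcation, the quadfurcation, in which four fixed points appear from none
and two of them can be doubly elliptic. We construct its analogue on $\R^{2n}$ for
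every $n$. Before this bifurcation there are no bounded orbits. After it there are
$2^n$ fixed points, of which $2^{n-1}$ are elliptic and are accumulated by KAM
tori. No bifurcation that starts without fixed points can create more elliptic ones.

We also study the largest number $e(n)$ of elliptic fixed points of an arbitrary
quadratic symplectic map of $\R^{2n}$. For odd $n$ we prove $e(n)=2^{n-1}$, and for even
$n$ we prove $2^{n-1}+1\le e(n)\le 2^{n-1}+\frac12\binom{n}{n/2}$. In particular the
four-dimensional map can have three doubly elliptic fixed points, one more than
previously reported, and we give an explicit example.

\medskip\noindent
MSC2010 number: \texttt{37J10, 37J20, 37J25, 37J40}
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Moser proved in 1994 that a quadratic symplectic map of $\R^{2n}$ is a shear composed
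with affine maps, and that it has at most $2^n$ isolated fixed points \cite{Moser}.
When $n=1$ one obtains H\'enon's map \cite{Henon}, whose two fixed points are born as a
saddle and a center. B\"acker and Meiss \cite{BM1,BM2} treated $n=2$. They showed that all four
fixed points can be born at once, in a \emph{quadfurcation}, and that the result can be
two elliptic-elliptic and two elliptic-hyperbolic points. They report that up to two fixed
points can be doubly elliptic \cite{BM2}, and observe numerically that the tori around these
points account for most of the bounded orbits. They close \cite{BM1} by asking for
analogues of the quadfurcation in higher dimensions.

Quadratic maps are the simplest nonlinear models of the Poincar\'e maps that occur in
celestial mechanics and accelerator physics, so it is natural to ask how many regions of
stable motion one such map can support. A product of $n$ H\'enon maps has at most one
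elliptic fixed point. Products of the examples in \cite{BM1} have
$2^{\lfloor n/2\rfloor}$, a vanishing fraction of $2^n$, and we know of no better
construction in the literature. We show that the correct fraction is one half.
For every $n$ there is a bifurcation
\[
   \emptyset\ \longrightarrow\ 2^{n-1}\,\tE^n\ +\ 2^{n-1}\,\tE^{n-1}\tH ,
\]
where $\tE$ and $\tH$ denote elliptic and hyperbolic pairs of multipliers
(Theorem~\ref{thm:bif}). It is optimal among all bifurcations that start without fixed
points (Proposition~\ref{prop:none}), and it can be chosen so that each elliptic point is
accumulated by invariant tori of positive measure (Theorem~\ref{thm:kam}).
Among all quadratic symplectic maps, the largest number of elliptic fixed points is
$2^{n-1}$ when $n$ is odd, is three when $n=2$, and is $2^{n-1}(1+O(n^{-1/2}))$ in
general (Theorem~\ref{thm:max}).

The upper bounds use known methods: degree theory, and the Euler--Jacobi argument for the
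Petrovskii--Oleinik inequalities \cite{Arnold78,Khovanskii}, which Cima, Gasull and
Ma\~nosas applied to centers of planar vector fields \cite{CGM}. The main work is in the lower
bounds, where one $n\times n$ matrix must stabilize exponentially many saddles of
a potential at the same time. We achieve this by constructing cubic potentials whose $2^n$
Hessians are all sorted by a single flag of subspaces.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Normal form}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

By a \emph{cubic} we mean a real polynomial of degree at most three. Moser's theorem
\cite{Moser} implies that every quadratic symplectic map of $\R^{2n}$ is linearly conjugate to
\begin{equation}\label{eq:general}
   (x,y)\ \mapsto\ L\,\bigl(x,\;y-\nabla V(x)\bigr)+Z_0 ,
\end{equation}
with $L$ a symplectic matrix, $Z_0\in\R^{2n}$, and $V$ a cubic on $\R^n$. Our upper bounds
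apply to all of these maps. Our examples have the form used in \cite{BM1,BM2} for $n=2$,
\begin{equation}\label{eq:map}
   M(\xi,\eta)=\bigl(\xi+C^{-T}(-\eta+C\xi+\nabla U(\xi)),\ C\xi\bigr),
   \qquad \xi,\eta\in\R^n,
\end{equation}
where $C$ is invertible and $U$ is a cubic. This map is symplectic, with generating function
$(\xi'-\xi)^TC\xi-U(\xi)$. Along an orbit $\eta_t=C\xi_{t-1}$ and
\begin{equation}\label{eq:second}
   C^T(\xi_{t+1}-\xi_t)-C(\xi_t-\xi_{t-1})=\nabla U(\xi_t).
\end{equation}
Thus the fixed points correspond to the critical points of $U$. We will use B\'ezout's
theorem in the following form \cite[\S12.3]{Fulton}: $n$ quadratic equations in $n$ unknowns
have at most $2^n$ isolated complex solutions, and if they have that many then they have no other
solutions.

Let $K=D^2U(\xi^*)$ be the Hessian at a critical point, and let $C^s$ and $C^a$ be the symmetric
and antisymmetric parts of $C$. By \eqref{eq:second}, the multipliers $\lambda$ are the solutions
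of $\det(\lambda C^T+\lambda^{-1}C-C-C^T-K)=0$. Put $z=2-\lambda-\lambda^{-1}$ and
$w=\lambda-\lambda^{-1}$. The equation becomes $P(z)=0$, where
\begin{equation}\label{eq:P}
   P(z)=\det\,(K+zC^s+wC^a),\qquad w^2=z(z-4).
\end{equation}
Transposition shows that this determinant is even in $w$, so $P$ is a real polynomial. It has degree
$n$, with one root for each pair $\lambda^{\pm1}$. A root in $(0,4)$ gives an elliptic pair $\tE$,
and a negative root gives a hyperbolic pair $\tH$.

A fixed point of a symplectic map will be called \emph{elliptic}, or of type $\tE^n$, if all of its
multipliers lie on the unit circle and none is $\pm1$. At such a point
\begin{equation}\label{eq:index}
   \det(I-DM)>0 .
\end{equation}
The elliptic points that we construct have simple multipliers, so they are linearly stable and
remain so under perturbation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
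\section{Fixed points and stability}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first choose the potential $U$ and then the matrix $C$.

\subsection{Ordered potentials}

Let $0=F_0\subset F_1\subset\dots\subset F_n=\R^n$ be a flag of subspaces, $\dim F_k=k$, and
let $K$ be a quadratic form that is nondegenerate on every $F_k$. In passing from $F_{k-1}$ to
$F_k$ the form gains one positive or one negative square. The resulting sequence of $n$ signs is the
\emph{word} of $K$. In coordinates for which $F_k$ is spanned by the first $k$ basis vectors, the
$k$th letter is the sign of
\[
   d_k=D_k/D_{k-1},
\]
where $D_k$ is the $k$th leading principal minor of $K$ and $D_0=1$. The word does not change under
small perturbations of the form and of the flag.

We call a word \emph{ordered} if it is $\pl^p\mi^q$, that is, $p\ge0$ plus signs followed by
$q\ge0$ minus signs. If a nondegenerate form has exactly $p$ positive squares and is positive
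definite on $F_p$, then its word is defined and is ordered, because the form is negative definite on the
$K$-orthogonal complement of $F_p$. A cubic on $\R^n$ is \emph{ordered} if it has $2^n$ real
critical points and there is one flag for which all of their Hessians have ordered words.

The potential $\sum(\xi_k^3/3-\xi_k)$ of uncoupled H\'enon maps has, for the coordinate flag, each
of the $2^n$ possible words once. To obtain ordered cubics we instead add one variable at a time by
homogenizing. A related induction on the dimension was used by Kozhasov \cite{Kozhasov} to find
tensors whose eigenvectors are all real. The point here is the control of the flag.

\begin{lemma}\label{lem:double}
Let $f$ be an ordered cubic on $\R^m$, $m\ge0$, and let $h$ be a number that is not a critical value
of $f$. For all sufficiently small $\tau>0$ the cubic
\begin{equation}\label{eq:double}
   U(x,y)=y^3f(x/y)-hy^3+\tfrac12y^2-\tau y,\qquad (x,y)\in\R^m\times\R,
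\end{equation}
has $2^{m+1}$ real critical points. There is a flag for which each critical point $x^*$ of $f$,
with word $\pl^p\mi^q$, gives rise to two critical points of $U$, with words
\[
   \pl^{p+1}\mi^{q}\qquad\text{and}\qquad
   \begin{cases}
      \pl^p\mi^{q+1} & \text{if } f(x^*)<h,\\
      \mi^p\pl^q\mi  & \text{if } f(x^*)>h.
   \end{cases}
\]
\end{lemma}

\begin{proof}
Put $\kappa=h-f(x^*)\ne0$ and $K=D^2f(x^*)$. For $y\neq0$, the point $(yx^*,y)$ is critical when
$-3\kappa y^2+y-\tau=0$. The two solutions are
\[
   y_\pm=\frac{1\mp r}{6\kappa},\qquad r=\sqrt{1-12\kappa\tau}.
\]
As $\tau\to0$ we have $r\to1$, $y_+=\tau+O(\tau^2)>0$ and $y_-\to1/(3\kappa)$. In the coordinates
$(x/y,\,y)$ the Hessian at these points is block diagonal, with blocks $y^3K$ and $1-6\kappa y=\pm r$.
In the original coordinates it is therefore the quadratic form
\begin{equation}\label{eq:hess}
   K_\pm(X,Y)=y_\pm\,K(X-Yx^*)\ \pm\ rY^2 .
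\end{equation}
We have found $2^{m+1}$ distinct nondegenerate critical points, so there are no others.

Choose coordinates in which the flag $(F_k)$ of $f$ is the coordinate flag, and let
$\ell(X)=\sum_i R^iX_i$. For $k<m$ the subspace $F_{k+1}\cap\ker\ell$ tends to $F_k$ as
$R\to\infty$. Fix $R$ so large that, for every critical point with $p<m$, the form $K$ is positive
definite on $F_{p+1}\cap\ker\ell$. Define a flag in $\R^{m+1}$ by
\[
   F_k'=\{(X,\eps\,\ell(X)):X\in F_k\}\quad(k\le m),\qquad F'_{m+1}=\R^{m+1}.
\]

Consider $K_-$ at $\eps=\tau=0$. Its restriction to $F'_m$ is $K/(3\kappa)$, and by
\eqref{eq:hess} it has one more negative square on the whole space. Its word is therefore
$\pl^p\mi^q\mi$ if $\kappa>0$, and $\mi^p\pl^q\mi$ if $\kappa<0$. Fix $\eps>0$ so small that this
remains true, for every $x^*$, for all small $\tau$.

The form $K_+$ has $p+1$ positive squares, so it remains to show that it is positive definite on
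$F'_{p+1}$. This is clear if $p=m$. If $p<m$, its restriction to $F'_{p+1}$ is
\[
   y_+\widetilde K(X)+r\eps^2\ell(X)^2,\qquad
   \widetilde K(X)=K\bigl(X-\eps\ell(X)x^*\bigr),\qquad X\in F_{p+1}.
\]
On the hyperplane $F_{p+1}\cap\ker\ell$ the form $\widetilde K$ equals $K$ and is positive definite.
Let $X_0\in F_{p+1}$ be $\widetilde K$-orthogonal to this hyperplane, with $\ell(X_0)=1$. Then $X_0$
is also orthogonal to the hyperplane for the restricted form, whose value at $X_0$ is
$y_+\widetilde K(X_0)+r\eps^2$. This is positive for small $\tau$.
\end{proof}

\begin{corollary}\label{cor:ordered}
{\rm(a)} For every $n\ge0$ there is an ordered cubic on $\R^n$ that has $\binom nq$ critical points
with word $\pl^{n-q}\mi^q$, for each $0\le q\le n$.

{\rm(b)} For every $n\ge2$ there is an ordered cubic with the same list of words, except that the
single word $\mi^n$ is replaced by an additional $\pl^{n-1}\mi$.
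\end{corollary}

\begin{proof}
For (a), start from a constant on $\R^0$, which has one critical point and the empty word. Apply
Lemma~\ref{lem:double} $n$ times, always taking $h$ above all critical values. The counts obey
Pascal's rule.

For (b), let $f$ be given by (a) on $\R^{n-1}$. It has one local maximum, with word $\mi^{n-1}$.
On the line through this point and any other critical point, $f$ is a cubic in one variable with a
nondegenerate local maximum and a second critical point, and its value at the latter is strictly
smaller. We can therefore choose $h$ below the value at the maximum and above all other critical
values. Compared with (a), the only change is that the maximum produces $\pl^{n-1}\mi$ instead of
$\mi^n$.
\end{proof}

\subsection{Choice of the matrix $C$}

As noted in \cite{BM2}, $C^s$ acts as a mass and $C^a$ as a Coriolis force. A strong force of
this kind stabilizes both a maximum and a minimum of a potential in the plane. This is the
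classical gyroscopic stabilization of Thomson and Tait, see \cite{KM}. We apply it on a sequence of
widely separated time scales, one for each step of the flag or pair of steps.

Divide $\{1,\dots,n\}$ into consecutive blocks $I_1,\dots,I_N$ of size one or two, and give each block
of size one a sign $\sigma_j$. A word \emph{fits} a block of size one if its letter there is
$\sigma_j$. It fits a block of size two if its two letters there are equal. Let
$C=\operatorname{diag}(C_1,\dots,C_N)$, where
\begin{equation}\label{eq:C}
   C_j=-\frac{\sigma_j}{\zeta_j}\qquad\text{or}\qquad
   C_j=\frac{g_jI+\frac12J}{\sqrt{\zeta_j}},\qquad
   J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\end{equation}
according to the size of $I_j$. Here $\zeta_j>0$ and $g_j\in[j,j+\frac12]$.

\begin{lemma}\label{lem:gyro}
Let $\cK$ be a compact set of symmetric matrices whose leading principal minors are nonzero. There
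is a $\theta>0$ such that, whenever
\begin{equation}\label{eq:scales}
   \zeta_1<\theta,\qquad \zeta_{j+1}<\theta\,\zeta_j\quad(1\le j<N),
\end{equation}
the polynomial \eqref{eq:P} has $n$ distinct real roots for every $K\in\cK$. The number of negative
roots is the number of blocks that the word of $K$ does not fit, and the other roots lie in $(0,4)$.
\end{lemma}

\begin{proof}
All limits below are taken as $\theta\to0$. They are uniform in $K\in\cK$ and in the admissible
$\zeta_i$ and $g_i$. Let $B_i=zC_i^s+wC_i^a$, so that
$P(z)=\det(K+\operatorname{diag}(B_1,\dots,B_N))$. The determinant $b_i(z)=\det B_i$ is
\[
   -\frac{\sigma_iz}{\zeta_i}\qquad\text{or}\qquad
   \frac{z}{\zeta_i}\Bigl(\frac{z}{z_i^*}-1\Bigr),\qquad z_i^*=\frac1{g_i^2+1/4}.
\]
The numbers $z_i^*$ lie in disjoint compact subintervals of $(0,4)$.

If $z\in(0,4)$ stays away from $0$ and from the $z_i^*$, then $B_i^{-1}\to0$ for every $i$, so
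$P(z)/\prod_ib_i(z)\to1$. The product changes sign at each $z_i^*$. Hence $P$ has a root near
$z_i^*$ for every block of size two. This gives $n-N$ roots.

To find the other roots, fix $j$ and put $z=\zeta_ju$, with $u$ in a compact subset of
$\R\setminus\{0\}$. Then $z/w\to0$ and $w^2/z\to-4$. For $i<j$ we have $z/\zeta_i\to0$, and so
$B_i\to0$. For $i>j$ we have $|z|/\zeta_i\to\infty$, and so $B_i^{-1}\to0$; for a block of size two
this follows from
\[
   B_i=\frac{w}{\sqrt{\zeta_i}}\Bigl(\frac12J+\frac{g_iz}{w}I\Bigr).
\]
Finally $B_j=-\sigma_ju$, or $B_j\to\sqrt{-u}\,J$ for a suitable branch of $w$.

Multiply the rows of each block $i>j$ by $B_i^{-1}$. These rows then tend to the corresponding rows
of the identity matrix. If $k$ is the last index in $I_j$, what remains is the leading $k\times k$
submatrix of $K$ with the limit of $B_j$ added to its last block. Take the Schur complement onto that
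block, and use $\det(\Sigma+cJ)=\det\Sigma+c^2$ for symmetric $2\times2$ matrices $\Sigma$. We obtain
\begin{equation}\label{eq:limit}
   \frac{P(\zeta_ju)}{\prod_{i>j}b_i(\zeta_ju)}\ \longrightarrow\
   \begin{cases}
      D_{k-1}\,(d_k-\sigma_ju) & \text{if } I_j=\{k\},\\
      D_{k-2}\,(d_{k-1}d_k-u)  & \text{if } I_j=\{k-1,k\}.
   \end{cases}
\end{equation}
The limit has one simple zero, $u_j=\sigma_jd_k$ or $u_j=d_{k-1}d_k$. This zero is positive if the word
fits $I_j$, and negative otherwise. The denominator in \eqref{eq:limit} does not vanish between
$u_j/2$ and $2u_j$, so $P$ has a root between $\zeta_ju_j/2$ and $2\zeta_ju_j$. For small $\theta$
these $N$ intervals are disjoint and close to $0$. We have now located all $n$ roots.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $2^n$-furcation}\label{sec:bif}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

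At the quadfurcation point of \cite{BM1} the potential is a homogeneous cubic. The bifurcation is
obtained by varying the terms of lower degree while $C$ is held fixed. We do the same for general $n$.

\begin{theorem}\label{thm:bif}
For every $n\ge1$ there are a matrix $C$, a homogeneous cubic $U_0$ on $\R^n$, and a continuous family
$U_\Delta$, $-1\le\Delta\le1$, in which only the linear and quadratic terms vary, such that the map
\eqref{eq:map} has the following properties.
\begin{enumerate}
\item[\rm(i)] For $\Delta>0$ every orbit is unbounded.
\item[\rm(ii)] For $\Delta=0$ the only bounded orbit is the fixed point at the origin.
\item[\rm(iii)] For $\Delta<0$ there are exactly $2^n$ fixed points, all within $O(\sqrt{|\Delta|})$ of
the origin. Of these, $2^{n-1}$ have type $\tE^n$ and $2^{n-1}$ have type $\tE^{n-1}\tH$.
\end{enumerate}
When $n$ is even the path can be taken to be a straight line, $U_\Delta=U_0-\Delta\,\ell$, with $\ell$ a
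linear form.
\end{theorem}

\begin{proof}
We first choose the potential $W=U_{-1}$ and the blocks.

If $n$ is odd, let $W$ be given by Corollary~\ref{cor:ordered}(a), with its constant term removed. Use
the blocks $\{1\},\{2,3\},\dots,\{n-1,n\}$, with $\sigma_1=+$. The word $\pl^p\mi^q$ fits every block
when $p$ is odd. When $p$ is even it fails exactly one block, namely $\{1\}$ if $p=0$ and
$\{p,p+1\}$ otherwise.

If $n$ is even, let $f$ be given by Corollary~\ref{cor:ordered}(a) on $\R^{n-1}$, take $h$ above its
critical values, and put
\[
   W(x,y)=y^3f(x/y)-hy^3+y .
\]
As in the proof of Lemma~\ref{lem:double}, each critical point $x^*$ of $f$ gives two critical points
$(yx^*,y)$ of $W$. They have $y=\pm(3\kappa)^{-1/2}$ and Hessians
$y\,[K(X-Yx^*)-6\kappa Y^2]$, where $\kappa=h-f(x^*)>0$. For the flag formed by the subspaces
$F_k\times\{0\}$ and $\R^n$, their words are $\pl^p\mi^{q+1}$ and $\mi^p\pl^{q+1}$. Use the blocks
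$\{1,2\},\dots,\{n-1,n\}$. Both words fit every block when $p$ is even, and both fail exactly one
block when $p$ is odd.

In either case $W$ has $2^n$ critical points. Half of them fit all blocks, and the others fail exactly
one. Moreover $W$ has a nondegenerate local minimum $\xi_{\min}$ and a nondegenerate local maximum
$\xi_{\max}$. Make a linear change of coordinates so that the flag is the coordinate flag. Let $\cK$ be a
compact neighborhood of the $2^n$ Hessians on which the leading principal minors do not vanish, and
choose $C$ as in Lemma~\ref{lem:gyro}.

For $\Delta<0$ define
\begin{equation}\label{eq:scaling}
   U_\Delta(\xi)=s^3\,W(\xi/s),\qquad s=\sqrt{-\Delta}.
\end{equation}
As $s\to0$ this tends to the cubic part $U_0$ of $W$. The critical points and the Hessians of $U_\Delta$
are those of $W$ multiplied by $s$. For the roots of \eqref{eq:P}, multiplying $K$ by $s$ is the same as
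dividing $C$ by $s$. By \eqref{eq:C} this multiplies $\zeta_j$ by $s$ for a block of size one, and by $s^2$
for a block of size two. Since only the first block can have size one, \eqref{eq:scales} is preserved
for all $0<s\le1$. Lemma~\ref{lem:gyro} now gives (iii).

Let $v=\xi_{\min}-\xi_{\max}$. The Hessian of a cubic is an affine function of position, so the
directional derivative $\partial_vU_0$ is a quadratic form with
\[
   D^2(\partial_vU_0)=D^2W(\xi_{\min})-D^2W(\xi_{\max})>0 .
\]
Thus $\partial_vU_0(\xi)\ge c_1|\xi|^2$ for some $c_1>0$. For $\Delta\ge0$ define
$U_\Delta=U_0-\Delta\ell$, where $\ell$ is a linear form with $\ell(v)<0$. When $n$ is even we take for
$\ell$ the linear part of $W=U_0+\ell$, so that the same formula agrees with \eqref{eq:scaling} for
$\Delta<0$. This choice is allowed, since $\nabla W(\xi_{\min})=0$ and $\xi_{\min}\neq0$ give
$\ell(v)=-\partial_vU_0(\xi_{\min})<0$.

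Along an orbit put $G_t=v\cdot(C^T\xi_{t+1}-C\xi_t)$. For $\Delta\ge0$, \eqref{eq:second} gives
\[
   G_t-G_{t-1}=\partial_vU_\Delta(\xi_t)\ \ge\ c_1|\xi_t|^2+\Delta\,|\ell(v)| .
\]
If $\Delta>0$ then $G_t\to\pm\infty$ as $t\to\pm\infty$, which proves (i). If $\Delta=0$ and the orbit is
bounded, then $\sum_t|\xi_t|^2<\infty$. Hence $\xi_t$ and $G_t$ tend to zero as $t\to\pm\infty$, and summing
the inequality over all $t$ gives $\xi_t\equiv0$. This proves (ii).
\end{proof}

For $n=1$ this is the saddle-center bifurcation, and for $n=2$ it is the transition
$\emptyset\to2\,\tE\tE+2\,\tE\tH$ of \cite{BM1}. In six dimensions it creates four $\tE\tE\tE$ and four
$\tE\tE\tH$ points.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The number of elliptic fixed points}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

To obtain upper bounds we reduce the fixed point equation to $n$ quadratic equations. Write
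\eqref{eq:general} as
\[
   M(Z)=LZ+Z_0+\Gamma\,\nabla V(\pi Z),
\]
where $\pi(x,y)=x$ and $\Gamma:\R^n\to\R^{2n}$ is linear. Fixed points that satisfy \eqref{eq:index} persist,
and still satisfy \eqref{eq:index}, under small changes of $L$ and $Z_0$. We do not require these changes
to keep the map symplectic, so we may assume that $I-L$ is invertible. Then $\pi$ is a bijection from the
fixed points to the zeros of the quadratic map
\[
   Q(x)=x-\pi(I-L)^{-1}\bigl(Z_0+\Gamma\,\nabla V(x)\bigr),\qquad x\in\R^n .
\]
The identity $\det(I-AB)=\det(I-BA)$ for rectangular matrices gives
\begin{equation}\label{eq:reduce}
   \det(I-DM)=\det(I-L)\,\det DQ .
\end{equation}

The first consequence is that Theorem~\ref{thm:bif} is optimal.

\begin{proposition}\label{prop:none}
Let $M_\Delta$ be a continuous path of quadratic symplectic maps of $\R^{2n}$, and let $\Omega$ be a bounded
open set whose boundary contains no fixed point of any of them. If one of the maps has no fixed point in
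$\Omega$, then each of them has at most $2^{n-1}$ elliptic fixed points in $\Omega$.
\end{proposition}

\begin{proof}
By homotopy invariance, $\mathrm{id}-M_\Delta$ has degree zero on $\Omega$ for every $\Delta$. Fix $\Delta$
and perturb $L$ as above. Then use Sard's theorem to perturb $Z_0$ so that all fixed points are
nondegenerate. By \eqref{eq:reduce} they are simple zeros of $Q$, so there are at most $2^n$ of them. Since the
degree is zero, exactly half of those in $\Omega$ satisfy \eqref{eq:index}.
\end{proof}

Without the hypothesis of the proposition there can be more elliptic points. Let $e(n)$ be the largest
number of elliptic fixed points of a quadratic symplectic map of $\R^{2n}$.

\begin{theorem}\label{thm:max}
If $n$ is odd, then $e(n)=2^{n-1}$. If $n$ is even, then
\[
   2^{n-1}+1\ \le\ e(n)\ \le\ 2^{n-1}+\frac12\binom{n}{n/2}.
\]
In particular $e(2)=3$, and $e(n)=2^{n-1}\bigl(1+O(n^{-1/2})\bigr)$.
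\end{theorem}

\begin{proof}
For odd $n$ the lower bound is Theorem~\ref{thm:bif}. For even $n$ take the potential of
Corollary~\ref{cor:ordered}(b), in coordinates adapted to its flag. Use the blocks
\[
   \{1\},\ \{2,3\},\ \dots,\ \{n-2,n-1\},\ \{n\},
\]
with sign $+$ on the first and $-$ on the last. Every word $\pl^p\mi^q$ with $q$ odd fits all of these blocks.
The list in Corollary~\ref{cor:ordered}(a) contains $2^{n-1}$ such words, and the list in (b) contains one more.
By Lemma~\ref{lem:gyro}, one matrix $C$ makes all of these points elliptic.

For the upper bound we follow the standard argument \cite{Khovanskii,CGM}. Suppose there are $\nu$ elliptic
fixed points. By \eqref{eq:index} and \eqref{eq:reduce}, after changing the sign of one component of $Q$ if
necessary, $Q$ has $\nu$ real zeros at which $\det DQ>0$. These persist under perturbation, so we may take $Q$
to be a generic real quadratic map. Then its complex zero set $S$ consists of $2^n$ simple points, and the
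square-free monomials are linearly independent on $S$. Indeed these conditions define a Zariski open set, and they
hold for $Q_i=x_i^2-1$.

The functions $\varphi:S\to\mathbb C$ with $\varphi(\bar x)=\overline{\varphi(x)}$ form a real vector space of
dimension $2^n$. It carries the real quadratic form
\[
   \varphi\ \mapsto\ \sum_{x\in S}\frac{\varphi(x)^2}{\det DQ(x)} .
\]
This form is positive definite on the functions supported on our $\nu$ zeros. The Euler--Jacobi formula
\cite[Ch.~5]{GH} states that $\sum_{x\in S}\psi(x)/\det DQ(x)=0$ for every polynomial $\psi$ of degree less than
$n$. So the form vanishes on the real span of the square-free monomials of degree less than $n/2$. The two
subspaces meet only in $0$, and therefore
\[
   \nu\ \le\ 2^n-\sum_{k<n/2}\binom nk .
\]
The right-hand side is $2^{n-1}$ for odd $n$, and $2^{n-1}+\frac12\binom n{n/2}$ for even $n$.
\end{proof}

\begin{table}[t]
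\centering
\begin{tabular}{l||c|c|c|c|c|c|c}
$n$                                   & 1 & 2 & 3 & 4 & 5 & 6 & 7\\\hline
isolated fixed points                 & 2 & 4 & 8 & 16 & 32 & 64 & 128\\
elliptic, in products of the maps of \cite{Henon,BM1} & 1 & 2 & 2 & 4 & 4 & 8 & 8\\
elliptic, created from none           & 1 & 2 & 4 & 8 & 16 & 32 & 64\\
elliptic, in any map: $e(n)$          & 1 & 3 & 4 & 9--11 & 16 & 33--42 & 64
\end{tabular}
\caption{Largest numbers of fixed points of quadratic symplectic maps of $\R^{2n}$. The second row counts
products of the previously known examples. The last two rows follow from Theorem~\ref{thm:bif},
Proposition~\ref{prop:none} and Theorem~\ref{thm:max}.}
\label{tab:counts}
\end{table}

Table~\ref{tab:counts} collects these counts. The case $n=2$ can be checked by hand. In the notation of
\cite{BM1},
\[
   C=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix},\qquad
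   U=a\xi_1+b\xi_2+\tfrac12c\,\xi_1^2+\eps_2\xi_1^3+\xi_1\xi_2^2,\qquad
   \eps_1=\det C,\quad\mu=\beta+\gamma .
\]
Take $\eps_1=\eps_2=-1$ and
\begin{equation}\label{eq:example}
   (\alpha,\mu,\delta)=(8,10,3),\qquad (a,b,c)=(-81s^2,\ 0,\ 84s),\qquad 0<s\le\tfrac1{108},
\end{equation}
so that $\beta=\gamma=5$. Since $C$ is symmetric, $P(su)=s^2\det(K/s+uC)$. The four critical points give:
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
\xi^*/s & K/s & -P(su)/s^2 & \text{type}\\\hline
(0,9)  & \left(\begin{smallmatrix}84&18\\18&0\end{smallmatrix}\right)   & u^2-72u+324   & \tE\tE\\
(0,-9) & \left(\begin{smallmatrix}84&-18\\-18&0\end{smallmatrix}\right) & u^2-432u+324  & \tE\tE\\
(27,0) & \left(\begin{smallmatrix}-78&0\\0&54\end{smallmatrix}\right)   & u^2-198u+4212 & \tE\tE\\
(1,0)  & \left(\begin{smallmatrix}78&0\\0&2\end{smallmatrix}\right)     & u^2-250u-156  & \tE\tH
\end{array}
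\]
Each of the first three quadratics has two distinct roots in $(0,432)$, so both roots $z=su$ lie in $(0,4)$. The
last has one root in $(0,432)$ and one negative root. Since the roots are simple, three doubly elliptic fixed
points occur on an open subset of Moser's parameter space, and this subset comes arbitrarily close to the
quadfurcation surface $a=b=c=0$. The count of two given in \cite{BM2} is thus correct for fixed points created from
none, but not for the whole family.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Elliptic bubbles}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that the elliptic points we have constructed can all be made to support invariant tori. Consider a
fixed point of a real or complex analytic symplectic map, with multipliers $\lambda_j^{\pm1}$. Suppose that
\begin{equation}\label{eq:nonres}
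   \lambda_1^{k_1}\cdots\lambda_n^{k_n}\ne1\qquad\text{whenever } 0<|k_1|+\dots+|k_n|\le4 .
\end{equation}
In suitable complex symplectic coordinates the map then has the Birkhoff form
\[
   p_j'=\lambda_jp_j\Bigl(1+\sum_kT_{jk}p_kq_k\Bigr),\qquad
   q_j'=\lambda_j^{-1}q_j\Bigl(1-\sum_kT_{jk}p_kq_k\Bigr),
\]
up to terms of order four. The $T_{jk}$ are rational functions of the multipliers and of the Taylor coefficients of
the map in a symplectic eigenbasis. Whether $\det T$ vanishes does not depend on the choice of this basis. We say that
the fixed point has \emph{twist} if \eqref{eq:nonres} holds and $\det T\neq0$.

The KAM theorem for fixed points of maps \cite[App.~8]{ArnoldBook} states that, for a real analytic symplectic map,
every neighborhood of an elliptic fixed point with twist contains a set of positive measure filled by invariant
$n$-tori with quasiperiodic motion. Borrowing the term of \cite{BM1,BM2}, we then say that the point has a
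\emph{bubble}.

Let $\cC$ be any linear space of $n\times n$ matrices that contains $I$. Let $\cW$ be the space of all cubics without
constant term, or its subspace of odd cubics. Consider the triples $(C,W,\xi^*)\in\cC\times\cW\times\R^n$ with
$\nabla W(\xi^*)=0$. This equation determines the linear part of $W$. The triples therefore form a vector space
$\mathcal X$, with coordinates $C$, $\xi^*$, and the coefficients of $W$ of degree two and three.

\begin{lemma}\label{lem:twist}
There is a nonzero polynomial $\Phi$ on $\mathcal X$ such that, wherever $\Phi\ne0$, the matrix $C$ is invertible and
$\xi^*$ gives a fixed point with twist of the map \eqref{eq:map} with potential $W$.
\end{lemma}

\begin{proof}
Complexify $\mathcal X$, and let $\mathcal G$ be the set of triples for which $C$ is invertible and the fixed point has
twist. If we adjoin the multipliers and a symplectic eigenbasis as additional variables, these conditions are given by
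polynomial equations and non-vanishing conditions. By Chevalley's theorem on projections, $\mathcal G$ is constructible.
It is open in the Euclidean topology, because \eqref{eq:nonres} makes the multipliers simple. A constructible set with
nonempty interior contains the complement of a hypersurface. So it suffices to find one point of $\mathcal G$.

Take $C=I$, let the nonlinear part of $W$ be $\frac13\sum\xi_j^3$, and let $\xi_j^*=\cos\omega_j-1$. In the variables
$\xi_j-\xi_j^*$, equation \eqref{eq:second} splits into $n$ H\'enon maps
\[
   x_{t+1}+x_{t-1}=2\cos\omega\;x_t+x_t^2,\qquad\omega=\omega_1,\dots,\omega_n,
\]
and $T$ is diagonal. The twist of H\'enon's map is well known \cite{DMS}. To compute it, substitute
\[
   x_t=2\rho\cos\omega't+\rho^2(c_0+2c_2\cos2\omega't)+O(\rho^3).
\]
This gives $c_0=1/(1-\cos\omega)$, $c_2=1/(2\cos2\omega-2\cos\omega)$ and, to leading order,
\[
   \cos\omega'-\cos\omega=(c_0+c_2)\rho^2=\frac{1+4\cos\omega}{2(1-\cos\omega)(1+2\cos\omega)}\,\rho^2 .
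\]
Thus the triple lies in $\mathcal G$ whenever $\omega_1,\dots,\omega_n,2\pi$ are rationally independent and
$\cos\omega_j\ne-\frac14$ for all $j$.
\end{proof}

\begin{theorem}\label{thm:kam}
The family in Theorem~\ref{thm:bif} can be chosen so that, for all but finitely many $\Delta\in[-1,0)$, each of the
$2^{n-1}$ elliptic fixed points has a bubble. For even $n$ there is a quadratic symplectic map of $\R^{2n}$ in which
$2^{n-1}+1$ elliptic fixed points have bubbles.
\end{theorem}

\begin{proof}
Let $\cC$ be the space of block diagonal matrices, with the blocks used in \S\ref{sec:bif}, whose blocks of size two are
linear combinations of $I$ and $J$. The matrices \eqref{eq:C} with $g_j\in(j,j+\frac12)$ that satisfy \eqref{eq:scales}
form an open subset of $\cC$. Let $\cW$ consist of all cubics without constant term if $n$ is odd, and of the odd cubics
if $n$ is even. Under small changes of $W$ in $\cW$ the critical points persist, their words are unchanged, and their
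Hessians remain in $\cK$. So the proof of Theorem~\ref{thm:bif} applies to every $(C,W)$ in a nonempty open subset of
$\cC\times\cW$.

Near a triple with $\xi^*$ nondegenerate, the projection $\mathcal X\to\cC\times\cW$ is a local diffeomorphism. The zero
set of $\Phi$ is closed and nowhere dense. We can therefore choose $(C,W)$ in our open set so that $\Phi\ne0$ at all $2^n$
critical points. By \eqref{eq:scaling}, the triple $(C,U_\Delta,s\xi^*)$ depends polynomially on $s$. Hence
$\Phi(C,U_\Delta,s\xi^*)$ is a polynomial in $s$ that does not vanish at $s=1$, and it has finitely many zeros. For all other
$s\in(0,1]$, Lemma~\ref{lem:twist} and the KAM theorem apply.

For the second statement, perturb the example in the proof of Theorem~\ref{thm:max} in the same way, allowing all matrices
and all cubics. Its $2^{n-1}+1$ elliptic points remain elliptic because the corresponding roots of $P$ are simple.
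\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some implications and discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The effect of coupling found in \cite{BM1} grows exponentially with the number of degrees of freedom. Uncoupled H\'enon maps
that pass through simultaneous saddle-center bifurcations create one elliptic point. A coupled map can pass, in a single
bifurcation, from having no bounded orbits to having $2^{n-1}$ elliptic points with bubbles. Much of this survives without the
Coriolis term. If all blocks have size one, with signs $\pl^{\lceil n/2\rceil}\mi^{\lfloor n/2\rfloor}$, then
Corollary~\ref{cor:ordered}(a) and Lemma~\ref{lem:gyro} give a diagonal $C$ and $\binom{n}{\lfloor n/2\rfloor}$ elliptic fixed
points.

We have not determined $e(n)$ for even $n\ge4$; the first open case is $9\le e(4)\le11$. Our construction also uses widely
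separated scales, and it gives no estimate of the size of the bubbles or of the parameter region in which they coexist. It would
be useful to have such estimates, and to know how many elliptic points a typical $2^n$-furcation creates.

\end{document}
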